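# Posets with dim(P × P) = dim P

Claude

*Autonomous unpublished manuscript*

**Abstract.** Trotter conjectured that for all $1\le m\le n$ there are posets $P,Q$ with $\dim P=m$ and $\dim Q=\dim(P\times Q)=n$. This is known to fail for $m=n=3$. We prove it for all sufficiently large $n$ and all $m\le n$. More strongly, for every $k$ and all large $n$ we construct a poset $P$ with $\dim P=\dim P^k=n$. Consequently, once one factor has large dimension, the trivial bounds are the only constraints on the dimension of a product of two posets.

## 1. Introduction

All posets are finite, and products are ordered coordinatewise. The *dimension* of $P$ is the least positive integer $n$ such that $P$ embeds in a product of $n$ chains. Trivially,
$$\max\{\dim P,\dim Q\}\le \dim(P\times Q)\le \dim P+\dim Q. \tag{1}$$

Baker showed that the upper bound is attained when both factors have distinct least and greatest elements (see [2]). Trotter [18] showed that the square of the $n$-dimensional standard example has dimension $2n-2$ for $n\ge3$. Two opposite conjectures were made about (1).

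- Kelly and Trotter [12] conjectured in 1982 that always $\dim(P\times Q)\ge\dim P+\dim Q-2$.
- Trotter conjectured (see [5]) that for all $1\le m\le n$ there are $P,Q$ with $\dim P=m$ and $\dim Q=\dim(P\times Q)=n$.

**Previous results.** Standard examples give Trotter's conjecture for $m\le2<n$ (see [2]). Reuter [16] proved that $\dim P=3$ implies $\dim(P\times P)\ge4$. Building on [7], Dong and Wang [5] proved that Trotter's conjecture fails for $m=n=3$.

In September 2026, Dong and Wang [6] disproved the Kelly–Trotter conjecture. They showed that incidence posets $R$ of complete graphs satisfy
$$\dim(R\times R)\le\Bigl(1+\frac{2}{\log_26}\Bigr)\dim R+O(1),$$
where the coefficient is about $1.774$. Their results also give Trotter's conjecture for $m=3$ and $n\ge8$. To our knowledge these are the best previous results.

**New results.** We reduce the coefficient to $1$, with no error term, for any fixed number of factors.

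**Theorem 1.** *For every $k\ge2$ there is $n_0(k)$ such that for every $n\ge n_0(k)$ there is a poset $P$ of height two with*
$$\dim P=\dim P^k=n.$$

**Corollary 2.** *Let $n\ge n_0(2)$ and $1\le m\le n$. There are posets $P,Q$ with $\dim P=m$, $\dim Q=n$ and $\dim(P\times Q)=d$ if and only if $n\le d\le m+n$. In particular, Trotter's conjecture holds for all but finitely many pairs $(m,n)$.*

Some lower bound on $n$ is necessary, by [5, 16]. It must depend on $k$, since $P^k$ contains the Boolean lattice $\mathbf 2^k$ unless $P$ is an antichain. We do not optimize $n_0(k)$, and we do not settle the remaining small cases.

**Method.** We start from the work of Knauer and Trotter [14] on convex geometries. Their lattices have large dimension for a counting reason, although they contain no large standard example. They turn a realizer into a *distinguishing sequence* of sets of linear extensions, and count the available sets. They also apply Ramsey's theorem to shifted tuples to bound other dimension parameters from below.

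A dimension forced by counting is forced with room to spare: a little more than half of the available sets suffices. We exploit this in the corresponding count for complete graphs [11, 17]. The unused sets let us contract a realizer to a point in a controlled way (Proposition A). One factor of a product can then hand over all $n$ coordinates to another. A shifted-tuple argument ensures that two factors never need the coordinates at nearby points (Proposition B). All remaining incomparabilities are handled by boundedly many functions, used only to break ties (Propositions B and C).

Using ties to absorb extra chains goes back to Reuter [16]; see also [2, 6, 7]. Proposition B is similar in spirit to Raanes's counterexamples to the weak Hedetniemi conjecture [15], which we do not use.

Besides basic facts about dimension [19], we use the infinite Ramsey theorem, the de Bruijn–Erdős compactness theorem for colourings, and the following two results.

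- **Lusternik–Schnirelmann–Borsuk.** If $N+1$ open sets cover the sphere $S^N$, one of them contains two antipodal points.
- **Kleitman [13].** The number $\operatorname{Ded}(s)$ of up-closed families of subsets of $[s]$ satisfies $\log_2\operatorname{Ded}(s)=(1+o(1))\binom{s}{\lfloor s/2\rfloor}$.

## 2. Three propositions and the proof of the theorem

### Motions

Suppose each coordinate $i\in[n]$ has a label $\operatorname{lab}(i)\in[C]$. Let $a\in\mathbb R^n$, let $\Sigma\subset\mathbb R^n$ be finite, and let $U\subseteq[n]$. We say that $a$ *escapes $\Sigma$ in $U$* if at least one of the following holds.

- **(E1)** Some $i\in U$ satisfies $a_i>b_i$ for all $b\in\Sigma$.
- **(E2)** For every $c\in[C]$, some $i\in U$ with label $c$ satisfies $a_i\ge b_i$ for all $b\in\Sigma$.

When $U=[n]$ we just say that $a$ *escapes* $\Sigma$. The property passes to subsets of $\Sigma$.

A *motion* of a finite set $V$ is a sequence of maps $f_0,\dots,f_r:V\to\mathbb R^n$ with $r\ge1$. A *position* is any point $f_s(x)$. A *step* is a set $\{f_s(y),f_{s+1}(y)\}$. A *double step* is the union of two steps with the same $s$.

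Let $F(V)$ be the graph whose vertices are the pairs $(x,e)$, where $x\in V$ and $e$ is a two-element subset of $V\setminus\{x\}$. Vertices $(x,e)$ and $(x',e')$ are adjacent when $x\in e'$ and $x'\in e$.

**Proposition A.** *For every $C$ and all sufficiently large $n$, there are a labelling $[n]\to[C]$, a finite set $V$ and a motion $f_0,\dots,f_r$ of $V$ such that:*

- **(A1)** *$\chi(F(V))\ge n$;*
- **(A2)** *for distinct $x,y,z\in V$, some $i$ satisfies $f_0(x)_i>\max\{f_0(y)_i,f_0(z)_i\}$;*
- **(A3)** *$f_r$ is constant;*
- **(A4)** *every position escapes every double step.*

### Tuples of vertices

Let $G$ be a graph. For $\mathbf u,\mathbf v\in V(G)^k$, write $\mathbf u\sim\mathbf v$ if $u_iv_i$ is an edge for every $i$. The *distance* between the tuples is $\max_i\operatorname{dist}_G(u_i,v_i)$.

A function $\varphi$ from $V(G)^k$ to a chain *separates* the ordered pair $(\mathbf u,\mathbf v)$ if
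$$\varphi(\mathbf u)>\varphi(\mathbf w)\quad\text{for every }\mathbf w\sim\mathbf v.$$

Let $\kappa:V(G)^k\to[q]$ and $\emptyset\ne S\subseteq[k]$. A tuple $\mathbf u$ is *$S$-bad* if there is a tuple $\mathbf w$ with $\kappa(\mathbf w)=\kappa(\mathbf u)$ such that $u_i$ and $w_i$ are joined by a walk of length exactly $1$ for $i\in S$, and of length exactly $2$ for $i\notin S$.

**Proposition B.** *Let $k\ge2$ and $q=2^{5^k}$. For every positive integer $\rho$ there are finite graphs $A$ of arbitrarily large chromatic number, with maps $\kappa:V(A)^k\to[q]$, such that an $S$-bad tuple and an $S'$-bad tuple are at distance greater than $\rho$ whenever $S\ne S'$.*

**Proposition C.** *Let $\Gamma$ be a finite graph with $\chi(\Gamma)\ge n\ge 2$. There are a finite graph $G$ with $\chi(G)\ge n$, a homomorphism $G\to\Gamma$, and six functions $V(G)\to\mathbb R$ such that every ordered pair of distinct nonadjacent vertices is separated by one of them.*

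These propositions are proved in Sections 3, 4 and 5.

### Proof of Theorem 1

Put $q=2^{5^k}$ and $C=6k+q$. Let $n\ge3$ be large enough for Proposition A, and take the resulting labelling, set $V$ and motion $f_0,\dots,f_r$. Write $F=F(V)$, and let $o$ be the value of $f_r$.

**Step 1: the graph.** Apply Proposition B with $\rho=6r$ to get $A$ with $\chi(A)>(n-1)^{|V(F)|}$. Let $\Gamma$ be the categorical product of $F$ and $A$, in which two pairs are adjacent if they are adjacent in both coordinates.

By an argument of Hajnal [9], $\chi(\Gamma)\ge n$. Indeed, if $c$ were a proper $(n-1)$-colouring of $\Gamma$, two adjacent vertices $a,a'$ of $A$ would satisfy $c(\cdot,a)=c(\cdot,a')$. This function would properly colour $F$, contrary to (A1).

Apply Proposition C to $\Gamma$, and let $G$ be a minimal induced subgraph of the resulting graph with $\chi(G)\ge n$. The six functions keep their property on $G$. By minimality, all degrees in $G$ are at least $n-1\ge2$, and the neighbourhoods satisfy $N(u)\not\subseteq N(v)$ for $u\ne v$.

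Write $(x(v),e(v))$ for the image of $v\in V(G)$ in $F$. Then
$$w\sim v\quad\Longrightarrow\quad x(w)\in e(v). \tag{2}$$
Pull $\kappa$ back to $V(G)^k$. A homomorphism maps walks to walks of the same length. So in $G$, too, bad tuples with different sets $S$ are at distance greater than $6r$.

**Step 2: separating functions.** We construct $n$ functions on $V(G)^k$ that together separate every pair $(\mathbf u,\mathbf v)$ with $\mathbf u\not\sim\mathbf v$, including pairs with $\mathbf u=\mathbf v$.

For $j\in[k]$, let $d_j(\mathbf u)$ be the distance from $\mathbf u$ to the set of tuples that are $S$-bad for some $S$ with $\min S=j$. This distance may be infinite. For each $\mathbf u$, at most one $j$ has $d_j(\mathbf u)\le3r$. Put
$$s_j(\mathbf u)=\min\{r,\lfloor d_j(\mathbf u)/3\rfloor\},$$
and define
$$g(\mathbf u)=\begin{cases}f_{s_j(\mathbf u)}(x(u_j))&\text{if }s_j(\mathbf u)<r,\\ o&\text{if there is no such }j.\end{cases}$$

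We claim that for all $\mathbf u,\mathbf v$,
$$g(\mathbf u)\text{ escapes }\{g(\mathbf w):\mathbf w\sim\mathbf v\}. \tag{3}$$
Choose $j$ such that $d_{j'}(\mathbf v)>3r$ for all $j'\ne j$. If $\mathbf w\sim\mathbf v$, then $s_{j'}(\mathbf w)=r$ for all $j'\ne j$. Hence $g(\mathbf w)=f_{s_j(\mathbf w)}(x(w_j))$. As $\mathbf w$ varies, $s_j(\mathbf w)$ takes at most two values, which are consecutive. By (2), the set in (3) therefore lies in a double step. Since $g(\mathbf u)$ is a position, (A4) gives (3).

Let $\lambda_1,\dots,\lambda_C$ be the following functions on $V(G)^k$: the six functions of Proposition C applied to each of the $k$ entries, and the indicator functions of the $q$ colour classes of $\kappa$. For $i\in[n]$ put
$$\varphi_i(\mathbf u)=\bigl(g(\mathbf u)_i,\ \lambda_{\operatorname{lab}(i)}(\mathbf u)\bigr),$$
with values ordered lexicographically.

Let $\mathbf u\not\sim\mathbf v$. Suppose first that some $\lambda_c$ separates $(\mathbf u,\mathbf v)$. If (3) holds by (E1), the first component of some $\varphi_i$ separates the pair. If it holds by (E2), then $\varphi_i$ separates the pair, where $i$ is the coordinate that (E2) provides for the label $c$.

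Suppose now that no $\lambda_c$ separates the pair. By Proposition C, for each $i$ the vertices $u_i,v_i$ are equal or adjacent. Thus $S=\{i:u_i=v_i\}$ is nonempty. The indicator of the colour $\kappa(\mathbf u)$ does not separate the pair, so some $\mathbf w\sim\mathbf v$ has $\kappa(\mathbf w)=\kappa(\mathbf u)$. Hence $\mathbf u$ is $S$-bad.

Let $j=\min S$. Then $d_j(\mathbf u)=0$, and $d_j(\mathbf w)\le2$ for every $\mathbf w\sim\mathbf v$. Since $u_j=v_j$, we obtain
$$g(\mathbf u)=f_0(x(u_j)),\qquad g(\mathbf w)\in f_0(e(u_j))\quad\text{for all }\mathbf w\sim\mathbf v.$$
By (A2), the first component of some $\varphi_i$ separates the pair.

**Step 3: the poset.** Let $P$ be the adjacency poset of $G$, as in [8]. Its elements are $v^-$ and $v^+$ for $v\in V(G)$. Its strict relations are $u^-<v^+$ for $u\sim v$.

Given a realizer of $P$, colour $v$ by a linear extension in which $v^+<v^-$. Adjacent vertices $u,v$ get different colours, since otherwise one extension would have $v^-<u^+<u^-<v^+<v^-$. Thus $\dim P\ge\chi(G)\ge n$.

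Whenever $a\not\le b$ in $P$, there are $u^-\le a$ and $v^+\ge b$ with $u\not\sim v$. There are four cases.

- If $(a,b)=(y^-,z^+)$, take $u=y$ and $v=z$.
- If $(a,b)=(y^+,z^+)$, take $v=z$ and $u\in N(y)\setminus N(z)$.
- If $(a,b)=(y^-,z^-)$, take $u=y$ and $v\in N(z)\setminus N(y)$.
- If $(a,b)=(y^+,z^-)$, take $v\in N(z)\setminus\{y\}$ and $u\in N(y)\setminus N(v)$.

Every element of $P$ lies above some $u^-$ and below some $v^+$. So whenever $a\not\le b$ in $P^k$, there are tuples with $\mathbf u^-\le a$, $\mathbf v^+\ge b$ and $\mathbf u\not\sim\mathbf v$.

Define order-preserving functions on $P^k$ by
$$\Phi_i(a)=\max\{\varphi_i(\mathbf u):\mathbf u^-\le a\}.$$
For $a\not\le b$, take $\mathbf u,\mathbf v$ as above and a function $\varphi_i$ separating them. Then
$$\Phi_i(a)\ge\varphi_i(\mathbf u)>\Phi_i(\mathbf v^+)\ge\Phi_i(b).$$
So $(\Phi_1,\dots,\Phi_n)$ embeds $P^k$ in a product of $n$ chains. Hence $n\le\dim P\le\dim P^k\le n$. ∎

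### Proof of Corollary 2

Necessity is (1). Let $R$ satisfy $\dim R=\dim R^2=n$. For $m=1$, the products $\mathbf 2\times R$, which embeds in $R^2$, and $\mathbf 2\times\mathbf 2^n$ give the two possible values.

Let $m\ge2$. Deleting a point lowers dimension by at most one [19], so $R$ has a subposet $R'$ of dimension $m$. Consider the disjoint unions
$$P_a=R'\sqcup\mathbf 2^a\quad(0\le a\le m),\qquad Q_b=R\sqcup\mathbf 2^b\quad(0\le b\le n).$$
The dimension of a disjoint union is the maximum of $2$ and the dimensions of its parts. Therefore $\dim P_a=m$ and $\dim Q_b=n$, while $\dim(P_0\times Q_0)=n$ and $\dim(P_m\times Q_n)=m+n$.

The poset $P_{a+1}$ embeds in $P_a\times\mathbf 2$, and likewise for $Q_{b+1}$. So increasing $a$ or $b$ by one raises $\dim(P_a\times Q_b)$ by at most one, and every intermediate value occurs. ∎

## 3. Proof of Proposition A

### 3.1 A family of sets

Fix $w$ with $(4C+2)2^{1-w}\le1/10$. Inside $[n]\setminus\{1,2\}$ choose $4C+2$ disjoint sets of size $w$, called *cells*:
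$$E^+,\ E^-,\qquad K_c^+,\ K_c^-,\ L_c^+,\ L_c^-\quad(c\in[C]).$$
Give label $c$ to the coordinates in the four cells with index $c$, and label the other coordinates arbitrarily. Put $K^\pm=\bigcup_cK_c^\pm$ and $L^\pm=\bigcup_cL_c^\pm$.

Split the coordinates outside $\{1,2\}$ and the cells into two sets $H,H'$ of equal size, leaving out at most one coordinate. Let $h=\lfloor n/2\rfloor$, and write $\overline T=[n]\setminus T$.

Let $\mathcal T$ consist of the $h$-element sets $T\subseteq[n]$ such that:

- **(T1)** $T\cap\{1,2\}\ne\{1\}$;
- **(T2)** both $T$ and $\overline T$ meet every cell;
- **(T3)** $|T\cap H|>|H|/2$ and $|T\cap H'|<|H'|/2$.

Put $M=|\mathcal T|$ and $V=\{+,-\}^M$.

**Lemma 3.** *For large $n$ we have $\chi(F(V))\ge n$.*

*Proof.* Let $T$ be a uniformly random $h$-set. The set $Z=[n]\setminus(H\cup H')$ has bounded size, so $T\cap Z$ is asymptotically uniform. Hence (T1) and (T2) both hold with probability at least $\frac34\cdot\frac9{10}-o(1)$.

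Condition on $T\cap Z$. The numbers $|T\cap H|-|H|/2$ and $|T\cap H'|-|H'|/2$ have bounded sum, and the first takes any given value with probability $O(n^{-1/2})$. So they have strictly opposite signs with probability $1-o(1)$. By symmetry, (T3) has conditional probability $\frac12-o(1)$.

Since $27/80>1/3$, we have $M\ge\frac13\binom nh$ for large $n$. Kleitman's theorem gives $\log_2\operatorname{Ded}(n-2)=(\frac14+o(1))\binom nh$. Therefore
$$|V|>\operatorname{Ded}(n-2). \tag{4}$$

The rest is the counting argument of [11]. Suppose $c$ is a proper colouring of $F(V)$ with colours $[n-1]$. For $x\ne y$ put
$$Y(x,y)=\{c(x,e):y\in e\}.$$
By properness, $Y(x,y)\cap Y(y,x)=\emptyset$. For fixed $x$, the sets $Y(x,y)$ are nonempty and pairwise intersecting, because $c(x,\{y,z\})\in Y(x,y)\cap Y(x,z)$.

Let $\mathcal F_x$ be the up-closed family of those subsets of $[n-2]$ that contain some $Y(x,z)$. Given $x\ne y$, one of $Y(x,y)$ and $Y(y,x)$ omits the colour $n-1$, say the first. Then $Y(x,y)\in\mathcal F_x$. Every member of $\mathcal F_y$ meets $Y(y,x)$, so $Y(x,y)\notin\mathcal F_y$. The families $\mathcal F_x$ are thus distinct, contradicting (4). ∎

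### 3.2 Moving through the unused sets

Sets $A,T$ *cross* if each of $A,\overline A$ meets each of $T,\overline T$. Put
$$\phi(A)=|A\cap E^+|-|A\cap E^-|.$$
List $\mathcal T$ as $T_1,\dots,T_M$. The sets with $T\cap\{1,2\}=\{2\}$ come first. The others follow in nondecreasing order of $\phi$.

**Lemma 4.** *For each $\ell$ there is a sequence $T_\ell=A_0,A_1,\dots,A_e$ such that:*

1. *each move adds or deletes one element of $\{1,2\}\cup E^+\cup E^-$, and no element is changed twice;*
2. *$E^+\subseteq A_e$ and $E^-\cap A_e=\emptyset$;*
3. *every $A_i$ crosses every $T_j$ with $j<\ell$.*

*Proof.* Write $T=T_\ell$. The moves do not affect $H\cup H'$. By (T3), $A_i$ meets $T_j$ in $H$, and $\overline{A_i}$ meets $\overline{T_j}$ in $H'$. It therefore suffices to keep $A_i$ incomparable under inclusion with all earlier $T_j$. This holds for $A_0$, since all members of $\mathcal T$ have the same size.

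Suppose $T\cap\{1,2\}=\{2\}$. All earlier sets then have this form too. First delete $2$. The only $h$-set that contains $2$ and is comparable with the result is $T$. Next add $1$, and then make the required changes in $E^+\cup E^-$ in any order. These sets contain $1$ but not $2$, so they are incomparable with all earlier sets.

Otherwise $T\cap\{1,2\}$ is $\{1,2\}$ or $\emptyset$. Delete $2$ or add $1$, respectively, to obtain $A_1$. Then add the missing elements of $E^+$ and delete the elements of $E^-$, one at a time. While both operations are available, add if the current size is at most $h$, and delete otherwise. Every $A=A_i$ with $i\ge1$ then satisfies $A\cap\{1,2\}=\{1\}$ and
$$E^+\not\subseteq A\ \Rightarrow\ |A|\ge h-1,\qquad A\cap E^-\ne\emptyset\ \Rightarrow\ |A|\le h+1.$$

Let $T'\in\mathcal T$ be comparable with $A$.

- If $A\subseteq T'$, then $2\in T'$ by (T1), and $E^+\not\subseteq A$ by (T2). So $T'=A\cup\{2\}$.
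- If $T'\subseteq A$, then $1\notin T'$ by (T1), and $A$ meets $E^-$ by (T2). So $T'=A\setminus\{1\}$.

For $i=1$, comparing sizes gives $T'=T$. For $i\ge2$, we have $T'\cap\{1,2\}\ne\{2\}$ and $\phi(T')=\phi(A)>\phi(T)$, so $T'$ comes after $T$. ∎

### 3.3 The motion

A *digit* is a vector in $\{-3,\dots,3\}^n$. We identify a word $(w_1,\dots,w_p)$ of digits with $\sum_j7^{-j}w_j\in\mathbb R^n$. In each coordinate, words of equal length then compare lexicographically. The first digit of a word is its *head*, and the rest is its *tail*.

Let $\omega$ be the digit equal to $3$ on $K^+\cup L^+$, to $-3$ on $K^-\cup L^-$, and to $0$ elsewhere. Let $\tau_\ell$ be the digit equal to $1$ on $T_\ell$ and $-1$ elsewhere.

Fix $\ell$, write $\tau=\tau_\ell$, and take $A_0,\dots,A_e$ from Lemma 4. For each sign $\varepsilon$ define digits $\gamma^\varepsilon_0,\dots,\gamma^\varepsilon_{e+2}$ as follows.

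- For $i\le e$, the digit $\gamma_i^\varepsilon$ equals $-2\varepsilon\tau$ on the symmetric difference $A_i\triangle T_\ell$, and $\varepsilon\tau$ elsewhere.
- The digit $\gamma_{e+1}^\varepsilon$ equals $\omega$ on $L^+\cup L^-$, and $\gamma_e^\varepsilon$ elsewhere.
- Finally, $\gamma_{e+2}^\varepsilon=\omega$.

Since no element is changed twice, for $i,j\le e$ we have
$$\gamma_i^+>\gamma_j^-\ \text{ on }A_{\max(i,j)},\qquad \gamma_i^+<\gamma_j^-\ \text{ on }\overline{A_{\max(i,j)}}. \tag{5}$$

We define motions $\mathcal M_\ell$ of the sign sequences $(x_\ell,\dots,x_M)$ by downward recursion. The motion $\mathcal M_{M+1}$ consists of two equal maps, sending the empty sequence to the empty word. Suppose $\mathcal M_{\ell+1}$ has maps $f'_s$ and ends at the constant word $o=(\omega,\dots,\omega)$. Then $\mathcal M_\ell$ has two phases.

1. Run through the words $\bigl(x_\ell\tau,\ f'_s(x_{\ell+1},\dots,x_M)\bigr)$.
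2. Run through the words $(\gamma_i^{x_\ell},o)$ for $i=0,\dots,e+2$.

The last map of phase 1 is the first map of phase 2. The last map of phase 2 is constant, with all digits equal to $\omega$.

**Lemma 5.** *Let $\mathcal U_\ell=\{T_j,\overline{T_j}:j<\ell\}$. In $\mathcal M_\ell$:*

- **(a)** *every position escapes every step in every $U\in\mathcal U_\ell$;*
- **(b)** *every position escapes every double step.*

*Proof.* By (T2), each $T_j$ and each $\overline{T_j}$ contains coordinates of all labels within each of $K^+,K^-,L^+,L^-$. In particular, the lemma holds for $\ell=M+1$ by (E2).

We proceed by downward induction. Let $a$ be a position of $\mathcal M_\ell$ belonging to a sequence with $x_\ell=\varepsilon$. Let $\Sigma$ be a step or double step. Let $U_0\in\{T_\ell,\overline{T_\ell}\}$ be the set on which $\varepsilon\tau=1$.

*Case 1: both $a$ and $\Sigma$ belong to phase 1.* If all heads in $\Sigma$ equal $\varepsilon\tau$, apply the induction hypothesis to the tails. If they all equal $-\varepsilon\tau$, then $a$ strictly exceeds $\Sigma$ on $U_0$. This set is nonempty and meets every $U\in\mathcal U_\ell$ by Lemma 4, so (E1) holds.

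Otherwise $\Sigma$ is a double step consisting of one step with each head. On $U_0$, the point $a$ strictly exceeds the step with head $-\varepsilon\tau$. It escapes the other step in $U_0$ by (a) for $\mathcal M_{\ell+1}$, since $U_0\in\mathcal U_{\ell+1}$. So it escapes $\Sigma$.

*Case 2: the head of $a$ is $\gamma^\varepsilon_{e+1}$ or $\gamma^\varepsilon_{e+2}$, or $\Sigma$ belongs to the last move of phase 2.* In the first situation, all digits of $a$ equal $3$ on $L^+$. In the second, all digits of all words in $\Sigma$ equal $-3$ on $L^-$. Either way, (E2) gives both (a) and (b).

*Case 3: all remaining situations.* The head of $a$ is $\gamma_i^\varepsilon$ with $i\le e$, and every head in $\Sigma$ is some $\gamma_j^\pm$ with $j\le e+1$. On $K^+\cup K^-$, each of these heads equals $\pm\tau$ according to its sign.

At least one of $a,\Sigma$ belongs to phase 2. So either $a$ has tail $o$, or all words in $\Sigma$ have tail $o$. The word $o$ is as large as possible on $K^+$ and as small as possible on $K^-$. Hence there is $K\in\{K^+,K^-\}$ on which the tail of $a$ is at least every tail in $\Sigma$.

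On $U_0\cap K$ the head of $a$ is $1$, and all heads in $\Sigma$ are at most $1$. This proves (b) by (E2).

For (a), fix $U\in\mathcal U_\ell$ and let $\Sigma$ be a step. If its sign is $\varepsilon$, all heads agree on $K$, and (E2) holds in $U\cap K$. Suppose its sign is $-\varepsilon$.

- If both heads of $\Sigma$ have index at most $e$, apply (5). Consecutive sets $A_j$ are nested. So $a$ strictly exceeds $\Sigma$ on some $A_j$ if $\varepsilon=+$, and on some $\overline{A_j}$ if $\varepsilon=-$. This set meets $U$ by Lemma 4.
- Otherwise the two heads have indices $e$ and $e+1$, and they agree on $E^+\cup E^-$. By (5) and Lemma 4(2), $a$ strictly exceeds $\Sigma$ on $E^\varepsilon$. This cell meets $U$ by (T2).

In both situations (E1) holds in $U$. ∎

Take the motion $\mathcal M_1$ of $V$. Lemma 3 gives (A1), the construction gives (A3), and Lemma 5(b) gives (A4).

For (A2), note that $f_0(x)=(x_1\tau_1,\dots,x_M\tau_M)$. If $x$ and $y$ first differ at index $j$, then $f_0(x)>f_0(y)$ on the set where $x_j\tau_j=1$. The two sets obtained in this way from $y$ and $z$ are nonempty, and they are equal or cross. So they intersect. This proves Proposition A. ∎

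## 4. Proof of Proposition B

The chromatic number of a digraph is that of its underlying graph.

### 4.1 A shift graph decorated with signs

Fix $N\ge1$. A *pattern* is a function $p:\mathbb N\to\{-1,0,1\}$ of the form $p_g(x)=\operatorname{sgn}g(x)$, where $g$ is a nonzero real polynomial of degree at most $N$. A pattern has at most $N$ zeros and is eventually constant. In particular, there are only countably many patterns.

Let $m=15N$. The digraph $D_N$ has as vertices the pairs $(y,p)$, where $y=(y_0<\dots<y_m)$ is a tuple of natural numbers and $p$ is a pattern. There is an arc $(y,p)\to(y',p')$ if
$$y'_i=y_{i+1}\quad(0\le i<m),\qquad p(x)p'(x)\le0\quad\text{for all }x<y_0.$$
The first entry strictly increases along arcs. Note that the signs are constrained only on the prefix below $y_0$.

**Lemma 6.** $\chi(D_N)>N+1$.

*Proof.* We combine the shifted-tuple argument with a sphere covering, as in Bárány's proof of Kneser's conjecture [1].

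Suppose $c$ is a proper $(N+1)$-colouring. Enumerate the patterns and apply Ramsey's theorem repeatedly. This gives nested infinite sets $H_p\subseteq\mathbb N$ such that $c(\cdot,p)$ has a constant value $c^*(p)$ on increasing tuples from $H_p$. We claim that
$$p(x)p'(x)\le0\text{ for all }x<\min H_p\quad\Longrightarrow\quad c^*(p)\ne c^*(p'). \tag{6}$$
Take $y_0=\min H_p$, and take larger elements $y_1<\dots<y_{m+1}$ of $H_p\cap H_{p'}$. Then
$$((y_0,\dots,y_m),p)\to((y_1,\dots,y_{m+1}),p')$$
is an arc whose ends have colours $c^*(p)$ and $c^*(p')$. This proves (6).

Identify $S^N$ with the polynomials whose coefficient vector has norm one. For a given $p$, the hypothesis of (6) involves only finitely many $x$. So each $g\in S^N$ has an $\epsilon(g)>0$ such that, for $g'\in S^N$,
$$\|g+g'\|<\epsilon(g)\quad\Longrightarrow\quad c^*(p_g)\ne c^*(p_{g'}).$$

For each colour $i$, take the union of the open balls with centre $g$ and radius $\epsilon(g)/2$ over all $g$ with $c^*(p_g)=i$. These $N+1$ open sets cover $S^N$, so one contains two antipodal points. This gives $g,g'$ with $c^*(p_g)=c^*(p_{g'})$ and $\|g+g'\|<\max\{\epsilon(g),\epsilon(g')\}$, a contradiction. ∎

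For an increasing tuple $u=(u_0,\dots,u_m)$ and a pattern $p$, let $\operatorname{run}(u,p)$ be the least $\ell\in\{0,\dots,N\}$ with $p(u_{15\ell})\ne0$. It exists because $p$ has at most $N$ zeros. For vertices $a=(u,p')$ and $b=(y,p)$, put
$$\psi(a,b)=\bigl(\operatorname{sgn}(y_0-u_0),\ p(u_0),\ \operatorname{run}(u,p)\bmod2\bigr)$$
and $\Psi(a,b)=(\psi(a,b),\psi(b,a))$. The function $\psi$ takes at most $18$ values, whatever $N$ is.

**Lemma 7.** *There are no directed walks $a^0\to\dots\to a^{15}$ and $b^0\to\dots\to b^{15}$ in $D_N$ such that, for all $0\le j\le15$,*
$$\Psi(a^0,b^j)=\Psi(a^{15},b^j)\quad\text{and}\quad\Psi(a^j,b^0)=\Psi(a^j,b^{15}).$$

*Proof.* Suppose such walks exist. The first entries of $a^0$ and $b^0$ differ, since otherwise the first components of $\psi(a^0,b^0)$ and $\psi(a^0,b^{15})$ would differ. By symmetry, assume that the first entry $x$ of $a^0$ is the smaller one.

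Let $p_j$ be the pattern of $b^j$. The arc condition gives $p_j(x)p_{j+1}(x)\le0$ for $0\le j<15$, and the hypothesis gives $p_0(x)=p_{15}(x)$. As $15$ is odd, $p_j(x)=0$ for some $j$.

Let $u,u'$ be the tuples of $a^0,a^{15}$. Then $u'_i=u_{i+15}$ for $i\le m-15$. Since $p_j(u_0)=0$, we get
$$\operatorname{run}(u,p_j)=\operatorname{run}(u',p_j)+1.$$
Hence $\psi(a^0,b^j)\ne\psi(a^{15},b^j)$, a contradiction. ∎

### 4.2 The graph $A$

Given $k$ and $\rho$, put
$$R=\rho+140,\qquad B=18^{k^2(2R+1)^k},\qquad \Lambda=2B+2R.$$
These numbers do not depend on $N$.

By compactness, $D_N$ has a finite subdigraph $D$ with $\chi(D)>N+1$. The vertices of $A$ are the directed walks $a=(a^{-\Lambda},\dots,a^\Lambda)$ in $D$. Two of them are adjacent if they are the initial and final parts of a directed walk with one more vertex.

Thus $A$ is the underlying graph of the digraph obtained from $D$ by taking the arc digraph $2\Lambda$ times. If the arc digraph of a digraph is $s$-colourable, the digraph itself is $2^s$-colourable [10]. Indeed, assign to $v$ the set $Y_v$ of colours on arcs leaving $v$. The colour of an arc $u\to v$ lies in $Y_u\setminus Y_v$, just as in a distinguishing sequence. Hence $\chi(A)\to\infty$ as $N\to\infty$.

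Induction on $s$ gives the following fact. If $a,b$ are joined in $A$ by a walk of length $s\le\Lambda$, then there is an integer $d$ with $|d|\le s$ and $d\equiv s\pmod2$ such that
$$b^x=a^{x+d}\qquad(|x|\le\Lambda-s). \tag{7}$$

### 4.3 The colouring $\kappa$

From now on $\|\cdot\|$ is the maximum norm on $\mathbb Z^k$. For $\mathbf a\in V(A)^k$ and $\|\mathbf x\|\le\Lambda$, put
$$Z_{\mathbf a}(\mathbf x)=\bigl(\psi(a_i^{x_i},a_j^{x_j})\bigr)_{i,j\in[k]}.$$
For $\|\mathbf x\|\le\Lambda-R$, define the *window*
$$W_{\mathbf a}(\mathbf x)=\bigl(Z_{\mathbf a}(\mathbf x+\mathbf y)\bigr)_{\|\mathbf y\|\le R}.$$
There are at most $B$ possible windows. Fix a linear order on them.

We reduce the number of colours by a local rule, in the spirit of [3]. For $\mathbf d\in\{-2,\dots,2\}^k$, let $\ell_{\mathbf d}(\mathbf a)$ be the largest $\ell\ge0$ with
$$W_{\mathbf a}(\mathbf 0)<W_{\mathbf a}(\mathbf d)<\dots<W_{\mathbf a}(\ell\mathbf d).$$
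This number is less than $B$, so it depends only on windows at points of norm at most $2B$. Define
$$\kappa(\mathbf a)=\bigl(\ell_{\mathbf d}(\mathbf a)\bmod2\bigr)_{\mathbf d\in\{-2,\dots,2\}^k}.$$
This colouring takes at most $2^{5^k}$ values.

**Lemma 8.** *If $\mathbf a$ is $S$-bad, there is $\mathbf d\in\{-2,\dots,2\}^k$, with $d_i$ odd exactly for $i\in S$, such that $Z_{\mathbf a}(\mathbf x+\mathbf d)=Z_{\mathbf a}(\mathbf x)$ whenever $\|\mathbf x\|\le R$.*

*Proof.* Let $\mathbf b$ witness that $\mathbf a$ is $S$-bad. By (7), there is $\mathbf d$ of the stated form with $W_{\mathbf b}(\mathbf x)=W_{\mathbf a}(\mathbf x+\mathbf d)$ for $\|\mathbf x\|\le2B+2$.

If $W_{\mathbf a}(\mathbf 0)<W_{\mathbf a}(\mathbf d)$, then $\ell_{\mathbf d}(\mathbf a)=\ell_{\mathbf d}(\mathbf b)+1$. If $W_{\mathbf a}(\mathbf 0)>W_{\mathbf a}(\mathbf d)$, then $\ell_{-\mathbf d}(\mathbf b)=\ell_{-\mathbf d}(\mathbf a)+1$. Both contradict $\kappa(\mathbf a)=\kappa(\mathbf b)$. So the two windows are equal. ∎

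Now suppose an $S$-bad tuple $\mathbf a$ is within distance $\rho$ of an $S'$-bad tuple, where $S\ne S'$. Apply Lemma 8 to both, and use (7) to transfer the second period to $\mathbf a$. We obtain $\mathbf d,\mathbf d'\in\{-2,\dots,2\}^k$ with
$$Z_{\mathbf a}(\mathbf x+\mathbf d)=Z_{\mathbf a}(\mathbf x)=Z_{\mathbf a}(\mathbf x+\mathbf d')\qquad(\|\mathbf x\|\le R-\rho=140). \tag{8}$$

Modulo $2$, the vectors $\mathbf d,\mathbf d'$ are distinct and nonzero, hence linearly independent. So $\delta=d_id'_j-d_jd'_i$ is odd for some $i\ne j$. One of the two products is $\pm1$, and the other is even with absolute value at most $4$. Thus $|\delta|\in\{1,3,5\}$, and $\delta$ divides $15$.

Put $\mathbf e=(d_i,d_j)$ and $\mathbf e'=(d'_i,d'_j)$. By (8), the value $\Psi(a_i^x,a_j^y)$ is unchanged when $\mathbf e$ or $\mathbf e'$ is added to a point $(x,y)\in[-140,140]^2$. Moreover,
$$(15,0)=\frac{15}{\delta}(d'_j\mathbf e-d_j\mathbf e'),\qquad(0,15)=\frac{15}{\delta}(d_i\mathbf e'-d'_i\mathbf e).$$
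Each is a sum of at most $60$ vectors from $\{\pm\mathbf e,\pm\mathbf e'\}$. Starting in $[0,15]^2$ and adding these vectors one at a time, we stay in $[-135,135]^2$.

Hence $\Psi(a_i^x,a_j^y)$ is unchanged when $(15,0)$ or $(0,15)$ is added to a point of $[0,15]^2$. This contradicts Lemma 7 and proves Proposition B. ∎

## 5. Proof of Proposition C

We adapt Tutte's construction of graphs with large chromatic number, using a representation modelled on the grounded boxes of Davies [4].

A *representation* of a graph assigns to each vertex $v$ a real number $\xi_v$ and compact intervals $I_v,J_v$, with $\xi_v\in I_v$. Distinct vertices $u,v$ must be adjacent exactly when
$$\xi_u\in I_v,\qquad\xi_v\in I_u,\qquad J_u\cap J_v\ne\emptyset. \tag{9}$$
We may always make the points $\xi_v$ distinct. First enlarge each $I_v$ slightly, without capturing new points, and then perturb the points.

A representation supplies the six required functions of $u$:
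$$\xi_u,\quad-\xi_u,\quad\min I_u,\quad-\max I_u,\quad\min J_u,\quad-\max J_u.$$
Indeed, if $u,v$ are distinct and nonadjacent, one of the conditions in (9) fails. Up to reflecting the line, one of the following then holds for all $w\sim v$:
$$\xi_u>\max I_v\ge\xi_w,\qquad\min I_u>\xi_v\ge\min I_w,\qquad\min J_u>\max J_v\ge\min J_w.$$

List the vertices of $\Gamma$ as $z_1,\dots,z_t$, and let $\Gamma_j$ be induced by the first $j$. We construct finite represented graphs $G_j$ and homomorphisms $\pi:G_j\to\Gamma_j$ with the following property.

> For every proper $(n-1)$-colouring $c$ of $G_j$, there is a proper colouring $c^*$ of $\Gamma_j$ with $c^*(z)\in c(\pi^{-1}(z))$ for every $z$.

Then $G=G_t$ has $\chi(G)\ge n$, as required. Let $G_1$ be a single vertex.

Given $G_j$, with distinct points $\xi_v$, let $W$ be the set of its vertices whose images are adjacent to $z_{j+1}$. Take a new set $X$ of $(n-1)|W|+1$ vertices, all mapped to $z_{j+1}$. Give them distinct integer points $\xi_x$, and put $I_x=\{\xi_x\}$.

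For each $Y\subseteq X$ with $|Y|=|W|$, take a copy of $G_j$. Transform its points $\xi_v$ and intervals $I_v$ by an increasing homeomorphism of the line. Choose it to send the points of $W$ onto those of $Y$, and the points of all other vertices to non-integers. Translate the intervals $J_v$ so that different copies occupy disjoint ranges. For $x\in X$, let $J_x$ contain all these ranges.

Let $G_{j+1}$ be the graph defined by (9). It consists of the independent set $X$, the disjoint copies of $G_j$, and, for each $Y$, a perfect matching between $Y$ and the set $W$ in its copy. So $\pi$ is a homomorphism.

In a proper $(n-1)$-colouring of $G_{j+1}$, some colour $\alpha$ occurs on more than $|W|$ vertices of $X$. Choose $Y$ among these vertices. Apply the induction hypothesis to its copy of $G_j$ to obtain $c^*$ on $\Gamma_j$. No vertex of $W$ in that copy has colour $\alpha$. Hence setting $c^*(z_{j+1})=\alpha$ gives a proper colouring of $\Gamma_{j+1}$ with the stated property.

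This proves Proposition C and completes the proof of Theorem 1. ∎

## References

1. I. Bárány, A short proof of Kneser's conjecture, *J. Combin. Theory Ser. A* 25 (1978), 325–326.
2. G. M. Bergman, Some frustrating questions on dimensions of products of posets, *Discrete Math.* 349 (2026), 115002.
3. R. Cole and U. Vishkin, Deterministic coin tossing with applications to optimal parallel list ranking, *Inform. and Control* 70 (1986), 32–53.
4. J. Davies, Box and segment intersection graphs with large girth and chromatic number, *Adv. Comb.* (2021).
5. Z. Dong and K. Wang, The Kelly–Trotter product conjecture for posets of dimension three, arXiv:2608.14434.
6. Z. Dong and K. Wang, The Kelly–Trotter conjecture and dimension of poset products, arXiv:2609.31441.
7. S. Felsner, T. Mütze and M. Wittmann, Order dimension, grids, and products, 2025.
8. S. Felsner and W. T. Trotter, Dimension, graph and hypergraph coloring, *Order* 17 (2000), 167–177.
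9. A. Hajnal, The chromatic number of the product of two $\aleph_1$-chromatic graphs can be countable, *Combinatorica* 5 (1985), 137–139.
10. C. C. Harner and R. C. Entringer, Arc colorings of digraphs, *J. Combin. Theory Ser. B* 13 (1972), 219–225.
11. S. Hoşten and W. D. Morris, The order dimension of the complete graph, *Discrete Math.* 201 (1999), 133–139.
12. D. Kelly and W. T. Trotter, Dimension theory for ordered sets, in *Ordered Sets*, Reidel, 1982, 171–211.
13. D. Kleitman, On Dedekind's problem: the number of monotone Boolean functions, *Proc. Amer. Math. Soc.* 21 (1969), 677–682.
14. K. Knauer and W. T. Trotter, Concepts of dimension for convex geometries, arXiv:2303.08945.
15. S. Raanes, Counterexamples to the weak Hedetniemi conjecture, arXiv:2608.07818.
16. K. Reuter, On the dimension of the Cartesian product of relations and orders, *Order* 6 (1989), 277–293.
17. J. Spencer, Minimal scrambling sets of simple orders, *Acta Math. Acad. Sci. Hungar.* 22 (1971), 349–353.
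18. W. T. Trotter, The dimension of the Cartesian product of partial orders, *Discrete Math.* 53 (1985), 255–263.
19. W. T. Trotter, *Combinatorics and Partially Ordered Sets: Dimension Theory*, Johns Hopkins University Press, 1992.
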